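# NON-ERGODIC $C^1$ EXPANDING MAPS WITH ALMOST SOBOLEV DERIVATIVE

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 37E10; Secondary 37A25, 60G10.
*Key words and phrases.* Expanding maps, $g$-measures, integral modulus of continuity.

In this paper, we determine how regular, in the $L^p$ sense, the derivative of a non-ergodic Lebesgue-preserving $C^1$ expanding circle map can be. Such maps were first constructed by Quas, [Q1]. We show that the $L^p$ modulus of continuity of the derivative can decay at any rate slower than every power, and that a power rate forces ergodicity. We begin by fixing notation.

Let $S^1=\mathbb R/\mathbb Z$, with Borel $\sigma$-algebra $\mathcal B$ and Lebesgue measure $\lambda$. Let $\mathcal E$ be the set of $C^1$ maps $T:S^1\to S^1$ which preserve $\lambda$ and have $|T'|>1$ everywhere. Ergodicity of such a map always refers to $\lambda$. The map is *exact* if every set in $\bigcap_nT^{-n}\mathcal B$ has measure 0 or 1. Exact maps are ergodic.

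For $1\le p\le\infty$, the *$L^p$ modulus of continuity* of a function $f$ on $S^1$ is
$$\Omega_p(f,h)=\sup_{|s|\le h}\|f(\cdot+s)-f\|_{L^p(\lambda)}.$$
It is non-decreasing in $p$, and $\Omega_\infty$ is the usual uniform modulus. Functions in the fractional Sobolev space $W^{s,1}$, $0<s<1$, satisfy $\Omega_1(f,h)=O(h^s)$. Throughout, we write
$$\ell=\log(1/h),$$
and asymptotic statements involving $h$ refer to $h\to0$.

Our examples come from $g$-measures for the doubling map $D(x)=2x$, as introduced by Keane, [Ke]. Call $f$ *antiperiodic* if $f(x+\frac12)=-f(x)$. Let $\mathcal U$ be the set of continuous antiperiodic functions $u$ with $|u|\le1/100$. For $u\in\mathcal U$, put
$$g=\frac{1+u}2,\qquad Lf(x)=\sum_{Dz=x}g(z)f(z).$$
A *$g$-measure for $u$* is a Borel probability measure $m$ with $\int Lf\,dm=\int f\,dm$ for all continuous, and hence all bounded Borel, functions $f$. Since $L1=1$, such a measure exists by the Schauder–Tychonoff theorem. Countable convex combinations of $g$-measures for $u$ are $g$-measures for $u$. If a sequence in $\mathcal U$ converges uniformly to $u$, then any weak limit of corresponding $g$-measures is a $g$-measure for $u$. Finally, the identity $L(f\cdot\varphi\circ D)=\varphi\,Lf$ shows that a $g$-measure is $D$-invariant and that
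$$\mathbb E_m(f\mid D^{-1}\mathcal B)=(Lf)\circ D.\tag{1}$$

Uniqueness of $g$-measures has mostly been studied in terms of the variation ${\rm var}_n\,g$, the largest oscillation of $g$ on a cylinder of length $n$. Uniqueness holds if the variations are summable ([W]), if they are square summable ([JÖ]), and if they are $o(n^{-1/2})$ ([JÖP]). In [BCJÖ] the last condition is weakened to $\limsup\sqrt n\,{\rm var}_n\log g<2$. Bramson and Kalikow ([BK]) gave the first example of non-uniqueness. Berger, Hoffman and Sidoravicius ([BHS]) gave examples on four symbols with ${\rm var}_n\,g=O(n^{-\alpha})$, for each $\alpha<\frac12$.

For circle maps, the uniqueness theorems show that $T\in\mathcal E$ is ergodic when $\Omega_\infty(T',h)=o(\ell^{-1/2})$. Quas used [BK] to obtain a non-ergodic member of $\mathcal E$, and later found one which is ergodic but not weak-mixing ([Q2]). Integral regularity has been used to prove quasi-compactness of transfer operators, by Keller ([Kel]) for generalized bounded variation and by Smania ([S]) for certain Jacobians with $\Omega_p=O(h^{1/p})$. A wide gap remains between these hypotheses and the counterexamples, whose uniform estimates give an $L^p$ modulus no better than $\ell^{-\alpha}$ with $\alpha<\frac12$. We know of no earlier result which locates the threshold in this gap. Our first theorem does so.

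**Theorem 1.** *Let $\omega:(0,1)\to(0,\infty)$ be any function. There is a non-ergodic $T\in\mathcal E$ with $\Omega_1(T',h)=O(\omega(h))$ if and only if*
$$\omega(h)/h^s\to\infty\quad\text{for every }s>0.\tag{2}$$
*If (2) holds, then $T$ may be chosen arbitrarily $C^1$-close to $D$, with infinitely many disjoint invariant sets of positive measure, and with $\Omega_p(T',h)=O(\omega(h))$ for every $p<\infty$. If (2) fails, then every $T\in\mathcal E$ with $\Omega_1(T',h)=O(\omega(h))$ is exact.*

For example, a non-ergodic map can have $\Omega_p(T',h)=O(h^{1/\log\ell})$ for every finite $p$. So the Dini condition, which implies ergodicity when imposed on $\Omega_\infty$, does not do so when imposed on all the other $\Omega_p$. On the other hand, every $T\in\mathcal E$ with $T'\in W^{s,1}$ for some $s>0$ is exact.

We can also prescribe the uniform modulus. Call $a:[1,\infty)\to(0,\infty)$ *admissible* if it is non-increasing, tends to 0, and $t^\beta a(t)$ is non-decreasing for some $\beta\in(0,\frac12)$. Such a function is continuous.

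**Theorem 2.** *Let $a$ be admissible, let $1\le p<\infty$, and let $\omega:(0,1)\to(0,\infty)$ be any function. There is a non-ergodic $T\in\mathcal E$ with*
$$\Omega_\infty(T',h)=O(a(\ell))\quad\text{and}\quad\Omega_p(T',h)=O(\omega(h))\tag{3}$$
*if and only if there is an $M>0$ such that*
$$\omega(h)\ge\exp\big(-M\ell\,a(\ell)^2\big)\quad\text{for all small }h.\tag{4}$$
*If there is no such $M$, then every $T\in\mathcal E$ satisfying (3) is exact.*

Thus each uniform modulus $\ell^{-\alpha}$ with $0<\alpha<\frac12$, the range reached in [BHS], can be combined with the $L^p$ modulus $\exp(-M\ell^{1-2\alpha})$, for any $M$. The constant $M$ cannot be replaced by an unbounded function. We do not treat the endpoint $\alpha=\frac12$.

We divide the argument into four steps, with a lemma for each. The first three produce the examples, and the fourth shows that they cannot be improved. In the first step we pass from a $g$-measure to a circle map. The conjugacy is the one used in [Q1], and we add an estimate for the moduli. We write ${\rm Lip}$ for the Lipschitz constant.

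**Lemma 3.** *Let $m$ be a $g$-measure for $u\in\mathcal U$. Then $\Phi(x)=m[0,x]$ defines a homeomorphism of $S^1$ carrying $m$ to $\lambda$. The map $T=\Phi\circ D\circ\Phi^{-1}$ belongs to $\mathcal E$, and $T'\circ\Phi=2/(1+u)$. If $n\ge1$ is an integer, ${\rm Lip}(v)\le32^n$ and $h<3^{-6n}$, then*
$$\Omega_p(T',h)\le6\big(\|u-v\|_{L^p(m)}+2^{-n}\big)\qquad(1\le p\le\infty).\tag{5}$$

*Proof.* Let $J$ be a half-open dyadic interval of length $2^{-N}$. Each point has exactly one $D^N$-preimage in $J$, so each value of $L^N1_J$ is a product of $N$ values of $g$. Hence
$$3^{-N}\le m(J)\le(2/3)^N.$$
Therefore $m$ is non-atomic and fully supported, and $\Phi$ is a homeomorphism carrying $m$ to $\lambda$. As $m$ is $D$-invariant, $T$ preserves $\lambda$.

If $J$ is an arc of length less than $\frac12$, then
$$m(J)=\int L1_J\,dm=\int_{DJ}g\circ(D|_J)^{-1}\,dm.$$
So $\lambda(T\Phi J)/\lambda(\Phi J)=m(DJ)/m(J)$ lies between the infimum and supremum of $1/g$ on $J$. Shrinking $J$ to a point gives $T'\circ\Phi=1/g$, and so $T\in\mathcal E$.

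An arc of $m$-measure less than $3^{-6n}$ contains no dyadic interval of length $2^{-6n}$, so its length is at most $2\cdot64^{-n}$. It follows that $\Omega_\infty(v\circ\Phi^{-1},h)\le2^{1-n}$. Translation invariance of $\lambda$ now gives
$$\Omega_p(u\circ\Phi^{-1},h)\le2\|u-v\|_{L^p(m)}+2^{1-n}.$$
The function $s\mapsto2/(1+s)$ is 3-Lipschitz on $[-\frac1{100},\frac1{100}]$, and (5) follows. $\square$

We therefore need a function $u$ with many $g$-measures, which is very well approximated by Lipschitz functions in the mean with respect to each of them.

We take from [BK] the idea of a sum of terms with increasing ranges of dependence, each of which tends to copy the value of later terms. We take from [BHS] the idea of letting different terms act at different places. Here only two places are needed, because each term subtracts the known contribution of the earlier ones. As a result, the common value can be read off from an orbit segment of any length, with exponentially small probability of error.

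Fix an admissible $a$, with exponent $\beta$. For large $k$, choose $t_k$ with $a(t_k)=2^{-k}$, and put $n_k=\lceil t_k\rceil$. Admissibility gives
$$t_{k+1}\ge2^{1/\beta}t_k>4t_k,\qquad\text{and so}\qquad n_{k+1}\ge2n_k.\tag{6}$$
Fix any $k_0\ge8$ such that $t_k$ is defined and is at least 5 for all $k\ge k_0$.

Let $\psi(x)$ equal $\sin4\pi x$ on $[0,\frac14]$, $-\sin4\pi x$ on $[\frac12,\frac34]$, and 0 elsewhere. Put $\psi_k(x)=\psi(x)$ for even $k$, and $\psi_k(x)=\psi(x-\frac14)$ for odd $k$. These functions are antiperiodic, and satisfy
$$|\psi_k|\le1,\qquad{\rm Lip}(\psi_k)\le13,\qquad\psi_k\psi_{k+1}=0,\qquad\sum_{j=0}^7\psi_k(x+j/8)^2=2.\tag{7}$$
The last identity holds because $\psi(x)^2=\max(\sin4\pi x,0)^2$.

Define a rounding function $Q:\mathbb R\to[0,1]$ by
$$Q(z)=2^{-i}\quad\text{when }|z-2^{-i}|\le\tfrac14\,2^{-i}\qquad(i=0,1,2,\dots).$$
Set $Q=0$ on $(-\infty,0]$ and $Q=1$ on $[1,\infty)$, and interpolate linearly on the remaining intervals. Then ${\rm Lip}(Q)=4$.

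Write $A_nf=\frac1n\sum_{t=0}^{n-1}f\circ D^t$. Starting from $u_{k_0-1}=0$, define recursively, for $k\ge k_0$ and $n\ge1$,
$$Z_{k,n}=6\cdot2^kA_n\big(\psi_{k+1}(1-u_{k-1})\big),\qquad d_{k,n}=Q\circ Z_{k,n}\circ D,$$
$$d_k=d_{k,n_k},\qquad u_k=u_{k-1}+2^{-k}\psi_kd_k.$$
Each $d_{k,n}$ is continuous, has period $\frac12$, and takes values in $[0,1]$. Hence
$$u=\sum_{k\ge k_0}2^{-k}\psi_kd_k$$
belongs to $\mathcal U$, and $|u|\le2^{1-k_0}$.

The second step shows that $d_{k,n}$ recovers the value carried by the later terms. We allow those terms to be modified. Put $\kappa=10^{-5}$.

**Lemma 4.** *Let $k\ge k_0$, and let $y=2^{-i}$ for some integer $i\ge0$. For $j\ge k$, let $f_j:S^1\to[0,1]$ be continuous with period $\frac12$. Let $m$ be a $g$-measure for*
$$\tilde u=u_{k-1}+\sum_{j\ge k}2^{-j}\psi_jf_j.$$
*Then for every $n\ge1$,*
$$\int|d_{k,n}-y|\,dm\le8\exp(-\kappa y^24^{-k}n)+\frac{48}y\,\sup_{j>k}\int|f_j-y|\,dm.$$

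*Proof.* Let $L$ be the operator associated with $\tilde u\in\mathcal U$. Suppose that $|F|\le B$ and $LF=0$. By (1), the functions $F\circ D^{n-1},\dots,F\circ D,F$ form a martingale difference sequence bounded by $B$. Azuma's inequality ([A]) then states that
$$m(|A_nF|\ge s)\le2\exp(-ns^2/2B^2).\tag{8}$$

Put $\xi=\psi_{k+1}(1-\tilde u)$ and $\chi=\psi_{k+1}^2$. Let $\sum'$ denote summation over $j=k+1,k+3,k+5,\dots$. By (7),
$$\psi_{k+1}(1-u_{k-1})=\xi+\chi\sum\nolimits'2^{-j}f_j.$$
Since $6\cdot2^k\sum'2^{-j}=4$, we have $Z_{k,n}-y=R_1+R_2+R_3$, where
$$R_1=6\cdot2^kA_n\xi,\qquad R_2=y(4A_n\chi-1),\qquad R_3=6\cdot2^kA_n\Big(\chi\sum\nolimits'2^{-j}(f_j-y)\Big).$$
We bound the probability that each of these is at least $y/12$ in modulus.

The function $g\xi=\frac12\psi_{k+1}(1-\tilde u^2)$ is antiperiodic, so $L\xi=0$. Also $|\xi|\le2$. Taking $s=2^{-k}y/72$ in (8) gives
$$m(|R_1|\ge y/12)\le2\exp(-y^24^{-k}n/41472)\le2\exp(-\kappa y^24^{-k}n).$$

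Next, $L^3\chi$ is a weighted sum of $\chi$ over eight equally spaced points, with weights between $0.99^3/8$ and $1.01^3/8$. By (7), $|4L^3\chi-1|<1/24$. For $j=0,1,2$, put $F_j=L^j\chi-(L^{j+1}\chi)\circ D$. Then $|F_j|\le1$, $LF_j=0$, and
$$\chi=F_0+F_1\circ D+F_2\circ D^2+(L^3\chi)\circ D^3.$$
So $|R_2|<y/12$ wherever all three functions $|A_nF_j|\circ D^j$ are less than $1/288$. By (8) and the invariance of $m$,
$$m(|R_2|\ge y/12)\le6\exp(-n/165888)\le6\exp(-\kappa y^24^{-k}n).$$

Finally, invariance gives $\int|R_3|\,dm\le4\sup_{j>k}\int|f_j-y|\,dm$. By Markov's inequality,
$$m(|R_3|\ge y/12)\le\frac{48}y\,\sup_{j>k}\int|f_j-y|\,dm.$$

Outside these three events, $|Z_{k,n}-y|<y/4$, and so $Q\circ Z_{k,n}=y$. Since $|Q-y|\le1$ everywhere and $m$ is invariant, the lemma follows. $\square$

In the third step we construct the measures and the approximations. For $n\ge n_{k_0}$, take the $k$ with $n_k\le n<n_{k+1}$, and set
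$$v_n=u_k+d_{k,n}\sum_{j>k}2^{-j}\psi_j.$$
In other words, we replace each $d_j$ with $j>k$ by an estimate made from $n$ steps of the orbit.

**Lemma 5.** *For $n\ge n_{k_0}$ we have ${\rm Lip}(v_n)\le32^n$ and $|u-v_n|\le2a(n)$. For each integer $i\ge0$ there are a $g$-measure $m_i$ for $u$ and a constant $C_i$ such that $d_k\to2^{-i}$ $m_i$-almost everywhere, and*
$$\int|u-v_n|\,dm_i\le C_i\exp\big(-\kappa4^{-i-1}n\,a(n)^2\big)\qquad(n\ge n_{k_0}).\tag{9}$$

*Proof.* Put $\Lambda_k=26+{\rm Lip}(u_k)$. By (7), ${\rm Lip}(\psi_{k+1}(1-u_{k-1}))\le\Lambda_{k-1}$. Therefore
$${\rm Lip}(d_{k,n})\le24\cdot2^{k+n}\Lambda_{k-1},$$
$$\Lambda_k\le\Lambda_{k-1}+1+24\cdot2^{n_k}\Lambda_{k-1}\le2^{n_k+5}\Lambda_{k-1}.$$
Using (6) and $n_k\ge5$, we obtain by induction that $\Lambda_{k-1}\le2^{2n_k}$ and $\Lambda_k\le2^{4n_k}$. For $n_k\le n<n_{k+1}$, this gives
$${\rm Lip}(v_n)\le\Lambda_k+1+24\cdot2^n\Lambda_{k-1}\le2^{4n}+1+24\cdot2^{3n}\le32^n.$$
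For such $n$ we also have $t_k\le n<t_{k+1}$, so that
$$a(n)\le2^{-k}\le2a(n).\tag{10}$$
The bound $|u-v_n|\le2a(n)$ now follows from
$$|u-v_n|\le\sum_{j>k}2^{-j}|d_j-d_{k,n}|.\tag{11}$$

Fix $y=2^{-i}$, and put $\varepsilon_k=8\exp(-\kappa y^24^{-k}t_k)$. By (6), the sequence $4^{-k}t_k$ grows by a factor of at least $2^{1/\beta-2}>1$ at each step. So $\varepsilon_k$ is decreasing and $\varepsilon_{k+1}/\varepsilon_k\to0$. Choose $k_1\ge k_0$ with $\varepsilon_{k+1}\le y\varepsilon_k/96$ for all $k\ge k_1$.

Given $K\ge k_1$, let $f_j=d_j$ for $j\le K$, and $f_j=y$ for $j>K$. Let $m^K$ be a $g$-measure for $\sum_{j\ge k_0}2^{-j}\psi_jf_j$, and put $e_j=\int|f_j-y|\,dm^K$. We claim that $e_k\le2\varepsilon_k$ for all $k\ge k_1$. For $k>K$ we have $e_k=0$. If $k_1\le k\le K$ and the claim holds for all larger indices, then Lemma 4 with $n=n_k$ gives
$$e_k\le\varepsilon_k+\frac{96}y\,\varepsilon_{k+1}\le2\varepsilon_k.$$
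This proves the claim by downward induction.

As $K\to\infty$, the functions $\sum_j2^{-j}\psi_jf_j$ converge uniformly to $u$. Let $m_i$ be a weak limit point of the measures $m^K$. It is a $g$-measure for $u$. Since each $d_k$ is continuous,
$$\int|d_k-y|\,dm_i\le2\varepsilon_k\qquad(k\ge k_1).\tag{12}$$
The right side is summable, so $d_k\to y$ $m_i$-almost everywhere.

Now let $k\ge k_1$ and $n_k\le n<n_{k+1}$. Apply Lemma 4 to $m_i$, with $f_j=d_j$ for every $j$. Together with (11) and (12), it gives
$$\int|u-v_n|\,dm_i\le8\exp(-\kappa y^24^{-k}n)+\Big(2+\frac{96}y\Big)\varepsilon_{k+1}.$$
By (10) and the inequality $t_{k+1}>n$, both $4^{-k}n$ and $4^{-k-1}t_{k+1}$ are at least $n\,a(n)^2/4$. This proves (9) for $n\ge n_{k_1}$. Enlarging $C_i$ deals with the finitely many remaining $n$. $\square$

This finishes the construction. The fourth step is a lower bound for the $L^1$ modulus of any map which is not exact. We compare the map with its Markov approximations, a standard method for $g$-measures (see [GLT]). The use of squared variations to bound the overlap of two block distributions follows [JÖP] and [BCJÖ]. The point here is that the error of the approximation need only be small in the mean.

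**Lemma 6.** *Suppose that $T\in\mathcal E$ is not exact. Put $\gamma=1/\max|T'|$ and $\rho=1-\gamma$. For $0<h<1$, let $N$ be the least integer with $\rho^N\le h^2$, and let*
$$H=\gamma^{-2}\sum_{k=1}^N\Omega_\infty(T',\rho^k)^2.$$
*Then there is a $c>0$ such that $\Omega_1(T',h)+h\ge cN^{-1}e^{-H}$ for all small $h$.*

*Proof.* The map $T$ is an $r$-fold covering with $r\ge2$. It has a fixed point, which we may take to be 0. We discard the countable set $\bigcup_nT^{-n}\{0\}$. Let $\tau_1,\dots,\tau_r$ be the inverse branches of $T$ on $(0,1)$. Put $G=1/|T'|$ and $p_i=|\tau_i'|=G\circ\tau_i$. Invariance of $\lambda$ means that $\sum_ip_i=1$. Hence $\gamma\le p_i\le\rho$ and $r\le1/\gamma$. The transfer operator
$$Pf=\sum_ip_i\cdot f\circ\tau_i$$
preserves constants and integrals, and does not increase $L^1$ norms.

A *$k$-cylinder* is an interval $\tau_{i_1}\circ\dots\circ\tau_{i_k}(0,1)$. Its length is at most $\rho^k$. Since $|G(x)-G(x')|\le|T'(x)-T'(x')|$, the oscillation of $p_i$ on a $k$-cylinder is at most $\Omega_\infty(T',\rho^{k+1})$.

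Let $E_k$ denote averaging over $k$-cylinders. Put
$$q_i=E_Np_i,\qquad\tilde Pf=\sum_iq_i\cdot f\circ\tau_i,\qquad b_N=\sum_i\|p_i-q_i\|_1.$$
Then $\sum_iq_i=1$ and $q_i\ge\gamma$. The $q_i$ obey the same oscillation bounds as the $p_i$ on $k$-cylinders with $k\le N$. The operator $\tilde P$ does not increase $L^\infty$ norms, and it preserves the space $V_N$ of functions constant on $N$-cylinders.

We first estimate $b_N$. Let $G_h(x)$ be the average of $G$ over $[x,x+h]$. Then $\|G-G_h\|_1\le\Omega_1(T',h)$ and ${\rm Lip}(G_h)\le1/h$. So $G_h\circ\tau_i$ oscillates by at most $\rho^N/h\le h$ on an $N$-cylinder. A change of variables gives
$$\sum_i\|p_i-G_h\circ\tau_i\|_1=\int|G-G_h|\,|T'|\,d\lambda\le\gamma^{-1}\Omega_1(T',h).$$
As $E_N$ does not increase $L^1$ norms, we conclude that
$$b_N\le2\gamma^{-1}\Omega_1(T',h)+rh\le2\gamma^{-1}\big(\Omega_1(T',h)+h\big).\tag{13}$$

We next estimate how fast $\tilde P$ mixes. Given a point $x$ and a word $w=(i_1,\dots,i_N)$, put
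$$x_0=x,\qquad x_k=\tau_{i_k}(x_{k-1}),\qquad\mu_x(w)=\prod_{k=1}^Nq_{i_k}(x_{k-1}).$$
Then $\mu_x$ is a probability distribution on words, and $\tilde P^Nf(x)=\sum_w\mu_x(w)f(x_N)$. For $f\in V_N$, the value $f(x_N)$ depends only on $w$.

If $x'$ is another point, then for each word the points $x_k$ and $x'_k$ lie in a common $k$-cylinder. Using $\log z\le z-1$, for $0\le k<N$ we get
$$\sum_iq_i(x_k)\log\frac{q_i(x_k)}{q_i(x'_k)}\le\sum_i\frac{(q_i(x_k)-q_i(x'_k))^2}{q_i(x'_k)}\le\gamma^{-2}\Omega_\infty(T',\rho^{k+1})^2.$$
Averaging with respect to $\mu_x$ and summing over $k$ gives $\sum_w\mu_x\log(\mu_x/\mu_{x'})\le H$. The Cauchy–Schwarz and Jensen inequalities now give the Bretagnolle–Huber bound ([BH]):
$$2\sum_w\min(\mu_x,\mu_{x'})\ge\sum_w\min(\mu_x,\mu_{x'})\sum_w\max(\mu_x,\mu_{x'})\ge\Big(\sum_w\sqrt{\mu_x\mu_{x'}}\Big)^2\ge e^{-H}.$$
Consequently ${\rm osc}(\tilde P^Nf)\le(1-\frac12e^{-H})\,{\rm osc}(f)$ for $f\in V_N$.

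Let $f\in V_N$ with $|f|\le1$, let $M\ge1$, and put $t=N\lceil2Me^H\rceil\le3MNe^H$. Then ${\rm osc}(\tilde P^tf)\le2e^{-M}$. Moreover,
$$\|P^tf-\tilde P^tf\|_1\le\sum_{j=0}^{t-1}\big\|P^{t-1-j}(P-\tilde P)\tilde P^jf\big\|_1\le tb_N.$$
So $P^tf$ is within $2e^{-M}+tb_N$ of a constant in $L^1$. Its integral is $\int f\,d\lambda$, and therefore
$$\Big\|P^tf-\int f\,d\lambda\Big\|_1\le4e^{-M}+6MNe^Hb_N.\tag{14}$$

Suppose that the conclusion of the lemma fails. By (13), $Ne^Hb_N\to0$ along some sequence $h\to0$. Fix $f\in\bigcup_nV_n$ with $|f|\le1$. Then $f\in V_N$ for all small $h$. Letting $h\to0$ along the sequence, and then $M\to\infty$, we see from (14) that $\inf_t\|P^tf-\int f\,d\lambda\|_1=0$. These norms are non-increasing in $t$, so they tend to 0. By linearity and density, the same holds for every $f\in L^1$.

If $Y\in\bigcap_tT^{-t}\mathcal B$, then each $P^t1_Y$ is the indicator of a set of measure $\lambda(Y)$. Hence $\|P^t1_Y-\lambda(Y)\|_1=2\lambda(Y)(1-\lambda(Y))$, and this must vanish. So $T$ is exact, which is a contradiction. $\square$

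We can now assemble the four steps.

*Proof of Theorems 1 and 2.* We start with necessity. Let $T\in\mathcal E$ fail to be exact, and use the notation of Lemma 6. Then $N=O(\ell)$, and continuity of $T'$ gives $H=o(\ell)$. Since $h=e^{-\ell}$, the lemma implies that $\Omega_1(T',h)\ge e^{-o(\ell)}$. So any $\omega$ with $\Omega_1(T',h)=O(\omega(h))$ satisfies (2).

Suppose in addition that $T$ satisfies (3), and put $\theta=\log(1/\rho)$. For small $h$ we have $N\theta\le3\ell$. Admissibility then gives
$$a(k\theta)\le(3\ell/k\theta)^\beta a(\ell)\qquad(1/\theta\le k\le N).$$
As $2\beta<1$, it follows that $H=O(1+\ell\,a(\ell)^2)$. We also have $\ell\,a(\ell)^2\ge a(1)^2\ell^{1-2\beta}$ and $\ell\,a(\ell)^2=o(\ell)$. So in Lemma 6 the factor $c/N$ can be absorbed into the exponential, and the term $h$ is negligible. We obtain
$$\Omega_p(T',h)\ge\Omega_1(T',h)\ge\exp\big(-O(\ell\,a(\ell)^2)\big),$$
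which implies (4). This proves necessity and the exactness statements in both theorems.

For sufficiency, carry out the construction with an admissible $a$. Let $m=\sum_ic_im_i$ be a convex combination of the measures of Lemma 5, and let $T$ be the map given by Lemma 3. The sets $Y_i=\{x:d_k(x)\to2^{-i}\}$ are disjoint, and $m_i(Y_i)=1$. Each $m_j$ is invariant, so $m_j(Y_i)$ and $m_j(D^{-1}Y_i)$ both equal 1 if $j=i$, and both equal 0 otherwise. Hence the sets $\Phi(Y_i)$ are disjoint, are $T$-invariant up to null sets, and have Lebesgue measures $c_i$.

For small $h$, put $n=\lfloor\ell/7\rfloor$. Then
$$h<3^{-6n},\qquad\ell/8\le n\le\ell,\qquad a(\ell)\le a(n)\le3a(\ell).$$
Apply (5) with $v=v_n$. By Lemma 5, and since $|u-v_n|\le1$,
$$\Omega_\infty(T',h)=O(a(\ell)),\qquad\Omega_p(T',h)\le6\Big(\int|u-v_n|\,dm\Big)^{1/p}+6\cdot2^{-\ell/8}\quad(p<\infty).\tag{15}$$

To finish Theorem 2, suppose that (4) holds. Choose $A>0$ with $\kappa A^2\ge128pM$. Carry out the construction with the admissible function $Aa$ in place of $a$, and take $m=\frac12(m_0+m_1)$. The resulting map is not ergodic. By (9),
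$$\int|u-v_n|\,dm=O\big(\exp(-\kappa A^2\ell\,a(\ell)^2/128)\big).$$
Since $a(\ell)\to0$, the last term in (15) is negligible, and (3) follows.

To finish Theorem 1, suppose that (2) holds. Then there is a bounded, positive, non-increasing function $\eta$ on $(0,\infty)$, tending to 0, such that $\omega(h)\ge\exp(-\ell\,\eta(\ell)^4)$ for small $h$. Put
$$a(t)=\sup_{0<z\le1}z^{1/4}\eta(zt).$$
This function is non-increasing, tends to 0, and is at least $\eta$. Also $t^{1/4}a(t)=\sup_{0<s\le t}s^{1/4}\eta(s)$ is non-decreasing. So $a$ is admissible, and we use it in the construction.

By (9) and the fact that $a(n)\to0$, each of the numbers
$$C'_i=\sup_{n\ge n_{k_0}}e^{n\,a(n)^3}\int|u-v_n|\,dm_i$$
is finite. Choose all the weights $c_i$ positive, with $\sum_ic_i=1$ and $\sum_ic_iC'_i<\infty$. Then $T$ has infinitely many disjoint invariant sets of positive measure. For every $p<\infty$, (15) gives
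$$\Omega_p(T',h)=O\big(e^{-\ell\,a(\ell)^3/8p}\big)=O\big(e^{-\ell\,a(\ell)^4}\big)=O(\omega(h)).$$
Finally, $T(0)=0$ and $|T'-2|\le3\cdot2^{1-k_0}$. So $T$ is as $C^1$-close to $D$ as we wish when $k_0$ is large. $\square$

We end by noting that the infinitely many invariant sets in Theorem 1 cannot in general be improved to a non-atomic ergodic decomposition. Suppose that $T\in\mathcal E$ satisfies $\int_0^1\Omega_1(T',h)\,dh/h<\infty$. In the notation of the proof of Lemma 6, inequality (13) with $h=\rho^{k/2}$ shows that $\sum_kb_k<\infty$.

Let $\mathcal P_n$ be the partition into $n$-cylinders, let $\mathcal A$ be a finite partition into invariant sets, and write $\mathsf H$ for entropy. Since $\mathcal A\subset T^{-n}\mathcal B$, the chain rule gives the usual excess entropy bound
$$\mathsf H(\mathcal P_n)-\mathsf H(\mathcal P_n\mid\mathcal A)\le\mathsf H(\mathcal P_n)-\mathsf H(\mathcal P_n\mid T^{-n}\mathcal B)=\sum_{k=0}^{n-1}\sum_i\int p_i\log\frac{p_i}{E_kp_i}\,d\lambda\le\gamma^{-1}\sum_{k\ge0}b_k.$$
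The left side tends to $\mathsf H(\mathcal A)$. So finite invariant partitions have bounded entropy, and the invariant $\sigma$-algebra is purely atomic. Thus, for $\omega$ satisfying both (2) and the Dini condition, the maps of Theorem 1 have a countably infinite number of ergodic components, and no map in $\mathcal E$ of the same regularity has more.
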